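\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the rarity of extremal edges in random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Alloro and Peled proved that a Lipschitz random surface with a monotone potential, on any graph of bounded degree, is exponentially unlikely to have nearly maximal gradients on all edges of a prescribed set. We prove their theorem, with better constants, by one change of variables: the heights next to the prescribed edges are halved. The only outside input is the Brunn--Minkowski inequality. A variant of the argument bounds the joint density of the gradients on a forest and dispenses with the Lipschitz assumption.
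\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper concerns random surfaces whose gradients are bounded by $1$, and the probability that many given gradients come close to this bound. Milo\'s and Peled \cite{MP15} needed an estimate for this probability in their proof of delocalization in two dimensions. They obtained it on the torus from the chessboard estimate, and asked for a version on other graphs. Cohen-Alloro and Peled \cite{CP20} supplied one for all monotone potentials and all graphs of bounded degree. Our aim is to give a short proof of their theorem.

The obstacle, as explained in \cite{CP20}, is that an extremal edge may be \emph{locked}: the neighboring heights may leave its endpoints no room to move. Once there is room, a local resampling shows that an extremal gradient is unlikely. The proof in \cite{CP20}, which is the only earlier one known to us, creates this room with a cluster algorithm. It passes to a separated subset of the edges, sorts the heights into nine periodic classes, and unlocks the edges one at a time by reflecting random clusters, checking that each reflection respects the other extremal edges.

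We unlock all the edges at once, by halving the surface. Halving every height would cost a Jacobian factor exponential in the size of the graph. However, if the heights away from the given edges are first integrated out, their total weight can only increase when the heights next to these edges are halved. The Jacobian is then paid only for the latter heights, whose number is proportional to the number of given edges.

The monotonicity just described is classical. It goes back to Anderson \cite{And55} (see also Sherman \cite{She55}), and we include its short derivation from the Brunn--Minkowski inequality. The derivation writes a monotone potential as a mixture of hard constraints. This is an instance of the Edwards--Sokal representation \cite{ES88}, and it was already combined with convexity in \cite[Section~4]{CP20} for another purpose, to show that a single height has a unimodal density. Related convexity tools are applied to the fluctuations of random surfaces in \cite{MaP22,Sel24,BCS26}. The idea of unlocking and then resampling is taken from \cite{CP20}, though no result of that paper is used. Our contribution is to do the unlocking by a dilation.

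\subsection{Random surfaces}

Throughout, $G=(V,E)$ is a finite connected simple graph and $\emptyset\ne V_0\subseteq V$. A \emph{potential} is an even measurable function $U:\R\to(-\infty,\infty]$ which is finite on a set of positive Lebesgue measure. We orient the edges arbitrarily and write $\nabla_e\varphi:=\varphi_w-\varphi_v$ for the gradient of $\varphi:V\to\R$ on an edge $e$ oriented from $v$ to $w$. The random surface $\varphi$ vanishes on $V_0$, and its other heights have the density
\begin{equation}\label{eq:density}
  \frac1Z\prod_{e\in E}\exp\big(-U(\nabla_e\varphi)\big)
\end{equation}
with respect to Lebesgue measure on $\R^{V\setminus V_0}$, where the normalizing constant $Z$ is assumed finite. We consider two conditions on the potential:
\begin{align}
  &\text{(monotone)}&& U(s)\le U(t)\quad\text{whenever $0\le s\le t$},\label{eq:monotone}\\
  &\text{(Lipschitz)}&& U(t)=\infty\quad\text{whenever $t>1$}.\label{eq:Lipschitz}
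\end{align}
Under \eqref{eq:monotone} the potential is bounded near $0$, so that $Z>0$. Under both conditions $Z<\infty$ holds automatically. The basic example is the \emph{hammock potential}, equal to $0$ on $[-1,1]$ and to $\infty$ elsewhere.

\subsubsection{Extremal gradients}

For $F\subseteq E$ and $0<\varepsilon<1$ define the event
\[
  \Ext(F,\varepsilon):=\{|\nabla_e\varphi|\ge1-\varepsilon\text{ for all }e\in F\}.
\]

\begin{theorem}\label{thm:main}
Let $U$ be a potential satisfying \eqref{eq:monotone} and \eqref{eq:Lipschitz}. Let $F\subseteq E$ consist of $k\ge1$ edges, whose endpoints outside $V_0$ have degree at most $\Delta\ge1$ in $G$. Then for every $0<\varepsilon<1$,
\begin{equation}\label{eq:main}
  \P\big(\Ext(F,\varepsilon)\big)\le\big(2^{\Delta+3}\,\delta(U,\varepsilon)\big)^{k/\Delta},
\end{equation}
where
\[
  \delta(U,\varepsilon):=\varepsilon\exp\Big(-U(1-\varepsilon)+U(0)+\Delta\big(U(\tfrac34)-U(0)\big)\Big),
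\]
understood to be $0$ if $U(1-\varepsilon)=\infty$.
\end{theorem}

The main theorem of Cohen-Alloro and Peled \cite[Theorem~1.1]{CP20} is the bound $(C(\Delta)\delta(U,\varepsilon))^{k/C(\Delta)}$ for $\varepsilon\le\frac18$, with the same $\delta(U,\varepsilon)$. It follows from \eqref{eq:main} with $C(\Delta)=2^{\Delta+3}$: the bound is trivial if $C(\Delta)\delta(U,\varepsilon)\ge1$, and otherwise we use that $\Delta\le C(\Delta)$. Theorem~\ref{thm:main} also includes the refinement noted there, that only the degrees of the endpoints of $F$ outside $V_0$ matter. Sections~\ref{sec:convexity} and~\ref{sec:extremal} contain the entire proof.

\subsubsection{Gradients on a forest}

A small variation of the proof gives more. Call $T\subseteq E$ a \emph{forest} if it contains no cycle and no path joining two distinct vertices of $V_0$.

\begin{theorem}\label{thm:forest}
Let $U$ be a potential satisfying \eqref{eq:monotone}, with $Z<\infty$, and let $a>0$ satisfy $U(a)<\infty$. Let $T$ be a non-empty forest whose vertices outside $V_0$ have degree at most $\Delta$ in $G$. Then $(\nabla_e\varphi)_{e\in T}$ has a density $\rho$ satisfying
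\[
  \rho(t)\le\prod_{e\in T}A\exp\big(U(0)-U(t_e)\big),\qquad\text{where }
  A:=\frac{3(\Delta+1)}{a}\exp\Big(\Delta\big(U(a)-U(0)\big)\Big).
\]
\end{theorem}

We note two consequences, for $F$, $k$ and $\Delta$ as in Theorem~\ref{thm:main}. Let $r(F)$ be the largest size of a forest contained in $F$. If no edge of $F$ lies inside $V_0$ then $r(F)\ge k/\Delta$, as shown in Section~\ref{sec:extremal}. (If some edge does, the events below are empty.) First, for Lipschitz potentials the choice $a=\frac34$ improves \eqref{eq:main} to
\begin{equation}\label{eq:rank}
  \P\big(\Ext(F,\varepsilon)\big)\le\big(8(\Delta+1)\,\delta(U,\varepsilon)\big)^{r(F)}.
\end{equation}
Second, without the Lipschitz assumption we have, for every $L>0$,
\begin{equation}\label{eq:tails}
  \P\big(|\nabla_e\varphi|\ge L\text{ for all }e\in F\big)\le\Big(2A\int_L^\infty\exp\big(U(0)-U(t)\big)\,dt\Big)^{k/\Delta}.
\end{equation}
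When $\exp(-U)$ is integrable, the base in \eqref{eq:tails} tends to $0$ as $L\to\infty$, uniformly over graphs of maximal degree $\Delta$. Removing the Lipschitz assumption is one of the problems posed in \cite[Section~6]{CP20}, and \eqref{eq:tails} settles it for monotone potentials.

\section{Monotonicity of marginals along rays}\label{sec:convexity}

The Brunn--Minkowski inequality \cite[Theorem~7.1.1]{Sch14} states that for non-empty compact convex sets $B_1,B_2\subseteq\R^n$ and $0\le\theta\le1$,
\[
  \vol(\theta B_1+(1-\theta)B_2)^{1/n}\ge\theta\vol(B_1)^{1/n}+(1-\theta)\vol(B_2)^{1/n}.
\]
We use only its consequence
\begin{equation}\label{eq:BM}
  \vol(\theta B_1+(1-\theta)B_2)\ge\min\{\vol(B_1),\vol(B_2)\},
\end{equation}
which extends to arbitrary convex sets by approximating them from within. Integration over $\R^0$ means evaluation, and \eqref{eq:BM} is trivial for $n=0$.

\begin{lemma}\label{lem:rays}
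Let $U$ be a potential satisfying \eqref{eq:monotone} and $U(0)=0$, and let $\ell_1,\ldots,\ell_j$ be linear functionals on $\R^m\times\R^n$. Then the function
\[
  g(y):=\int_{\R^n}\prod_{i=1}^j\exp\big(-U(\ell_i(y,z))\big)\,dz\in[0,\infty]
\]
satisfies $g(\lambda y)\ge g(y)$ for all $y\in\R^m$ and $0\le\lambda\le1$.
\end{lemma}

\begin{proof}
For $s\in(0,1)^j$ let $K_s$ be the set of $(y,z)$ such that $\exp(-U(\ell_i(y,z)))>s_i$ for all $i$, and let $K_s(y):=\{z:(y,z)\in K_s\}$. As $0\le\exp(-U)\le1$, the integrand defining $g$ equals $\int\one_{K_s}(y,z)\,ds$. Hence
\[
  g(y)=\int_{(0,1)^j}\vol(K_s(y))\,ds.
\]
Since $U$ is even and monotone, $K_s$ is an intersection of slabs centered at the origin, so it is symmetric and convex. Therefore
\[
  K_s(-y)=-K_s(y)\qquad\text{and}\qquad K_s(\lambda y)\supseteq\tfrac{1+\lambda}2K_s(y)+\tfrac{1-\lambda}2K_s(-y).
\]
By \eqref{eq:BM}, $\vol(K_s(\lambda y))\ge\vol(K_s(y))$. Integrating over $s$ proves the lemma.
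\end{proof}

\section{Bounding the probability of extremal gradients}\label{sec:extremal}

We now prove Theorem~\ref{thm:main}. Adding a constant to $U$ changes neither the surface nor $\delta:=\delta(U,\varepsilon)$, so we take $U(0)=0$, and thus $U\ge0$. If $U(1-\varepsilon)=\infty$, or if an edge of $F$ lies inside $V_0$, then $\Ext:=\Ext(F,\varepsilon)$ has probability zero. Otherwise, if $U(\frac34)=\infty$ then $\delta=\infty$. We exclude these trivial cases.

\medskip
{\bf Splitting the surface.} Order $V$ so that $V_0$ comes first. Let $W$ be the set of later endpoints of the edges of $F$, and put $r:=|W|$. Then $W\cap V_0=\emptyset$, and $r\ge k/\Delta$ because every edge of $F$ meets $W$. For each $w\in W$ choose an earlier vertex $p(w)$ with $\{w,p(w)\}\in F$. These $r$ edges are distinct. They form a forest, since they join each vertex to at most one earlier vertex, and a vertex of $V_0$ to none.

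Let $E_W$ be the set of edges meeting $W$, and let $N$ be the set of vertices outside $W\cup V_0$ with a neighbor in $W$. Then
\begin{equation}\label{eq:sizes}
  |N|\le|E_W|\le\Delta r.
\end{equation}
Write $x$, $y$ and $z$ for the heights on $W$, on $N$ and on $V\setminus(V_0\cup W\cup N)$, respectively. The gradients on $E_W$ are linear functions of $(x,y)$, and all other gradients are linear functions of $(y,z)$. We may thus define
\begin{equation}\label{eq:fg}
  f(x,y):=\prod_{e\in E_W}\exp\big(-U(\nabla_e\varphi)\big),\qquad
  g(y):=\int\prod_{e\in E\setminus E_W}\exp\big(-U(\nabla_e\varphi)\big)\,dz.
\end{equation}
The pair $(x,y)$ has density $f(x,y)g(y)/Z$, and it determines whether $\Ext$ occurs. Lemma~\ref{lem:rays} gives $g(y)\le g(y/2)$.

\medskip
{\bf Unlocking by halving.} The remaining ingredient is a local estimate. It says that after $y$ is halved, the heights on $W$ have plenty of room.

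\begin{lemma}\label{lem:local}
For every $y\in\R^N$,
\[
  \int\one_{\Ext}(x,y)f(x,y)\,dx\le(8\delta)^r\int f(x,y/2)\,dx.
\]
\end{lemma}

{\bf Proof of Theorem~\ref{thm:main}.} By Lemma~\ref{lem:rays}, Lemma~\ref{lem:local} and the substitution $y=2y'$,
\begin{align*}
  Z\,\P(\Ext)&=\int g(y)\int\one_{\Ext}(x,y)f(x,y)\,dx\,dy\\
  &\le(8\delta)^r\int g(y/2)\int f(x,y/2)\,dx\,dy=(8\delta)^r\,2^{|N|}\,Z.
\end{align*}
By \eqref{eq:sizes}, $\P(\Ext)\le(2^{\Delta+3}\delta)^r$. If $2^{\Delta+3}\delta<1$ this gives \eqref{eq:main}, as $r\ge k/\Delta$. Otherwise \eqref{eq:main} is trivial.\qed

\subsection{Proof of Lemma~\ref{lem:local}}

Fix $y$. Since $p(w)$ precedes $w$, the change of variables from $x$ to $t_w:=\varphi_w-\varphi_{p(w)}$, $w\in W$, is triangular with Jacobian $1$. Keep the factors of $f$ belonging to the edges $\{w,p(w)\}$ and bound the others by $1$. By \eqref{eq:monotone} and \eqref{eq:Lipschitz},
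\begin{equation}\label{eq:upper}
  \int\one_{\Ext}(x,y)f(x,y)\,dx\le\Big(\int_{|t|\ge1-\varepsilon}\exp(-U(t))\,dt\Big)^r\le\Big(2\varepsilon\exp\big(-U(1-\varepsilon)\big)\Big)^r.
\end{equation}

We may assume that $f(x^0,y)>0$ for some $x^0$, as otherwise the left-hand side is zero. By \eqref{eq:Lipschitz}, the gradients of $(x^0,y)$ on $E_W$ are at most $1$ in absolute value, so those of $(x^0/2,y/2)$ are at most $\frac12$. Hence those of $(x,y/2)$ are at most $\frac34$ whenever $\|x-x^0/2\|_\infty\le\frac18$. Such $x$ fill a cube of volume $4^{-r}$, so by \eqref{eq:monotone} and \eqref{eq:sizes},
\begin{equation}\label{eq:lower}
  \int f(x,y/2)\,dx\ge\Big(\tfrac14\exp\big(-\Delta U(\tfrac34)\big)\Big)^r.
\end{equation}
The ratio of the bounds in \eqref{eq:upper} and \eqref{eq:lower} is $(8\delta)^r$.\qed

\section{The joint density of the gradients on a forest}\label{sec:forest}

Here we prove Theorem~\ref{thm:forest}, again taking $U(0)=0$. Root each tree of $T$ at its vertex in $V_0$ if it has one, and arbitrarily otherwise. Let $W$ be the set of non-root vertices and let $p(w)$ be the parent of $w\in W$, so that $r:=|W|=|T|$ and $W\cap V_0=\emptyset$. Define $E_W$, $N$, $f$ and $g$ from $W$ as in Section~\ref{sec:extremal}. Then \eqref{eq:sizes} holds, and every root lies in $N\cup V_0$. As $U$ is even, it suffices to bound the density $\rho$ of the variables $t_w:=\varphi_w-\varphi_{p(w)}$, $w\in W$.

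\medskip
{\bf Flattening the trees.} The linear change of variables from $(x,y,z)$ to $(t,y,z)$ has Jacobian $1$, so
\[
  \rho(t)=\frac{J(t)}Z\prod_{w\in W}\exp(-U(t_w)),\qquad\text{where }J(t):=\iint\prod_{e\in E\setminus T}\exp\big(-U(\nabla_e\varphi)\big)\,dy\,dz.
\]
Lemma~\ref{lem:rays} with $\lambda=0$ gives $J(t)\le J(0)$. Let $\bar x(y)$ assign to each vertex of $W$ the height of its root. Since $U(0)=0$,
\[
  J(0)=\int f(\bar x(y),y)\,g(y)\,dy.
\]
It remains to show that $J(0)\le A^rZ$.

\medskip
{\bf Making room.} Let $\lambda:=\Delta/(\Delta+1)$, so that $\lambda^\Delta\ge\frac13$. Fix $y$, and consider the cube of points
\[
  x=\lambda\bar x(y)+(1-\lambda)u,\qquad u\in[-a/2,a/2]^W.
\]
For such $x$ we have $(x,\lambda y)=\lambda(\bar x(y),y)+(1-\lambda)(u,0)$. The gradient of $(x,\lambda y)$ on an edge of $E_W$ is therefore $\lambda b+(1-\lambda)c$, where $b$ is the gradient of $(\bar x(y),y)$ on that edge and $|c|\le a$. By \eqref{eq:monotone},
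\[
  U\big(\lambda b+(1-\lambda)c\big)\le\max\{U(b),U(a)\}\le U(b)+U(a).
\]
Thus $f(x,\lambda y)\ge\exp(-\Delta rU(a))f(\bar x(y),y)$ on the cube, whose volume is $(a/(\Delta+1))^r$. Using $g(\lambda y)\ge g(y)$ and \eqref{eq:sizes}, we conclude that
\[
  Z=\lambda^{|N|}\int g(\lambda y)\int f(x,\lambda y)\,dx\,dy
  \ge3^{-r}\Big(\frac{a}{\Delta+1}\Big)^r\exp\big(-\Delta rU(a)\big)\,J(0)=A^{-r}J(0).
\]
This proves Theorem~\ref{thm:forest}.\qed

\section{Discussion and open questions}

{\bf The exponent.} The power $r(F)$ in \eqref{eq:rank} cannot be increased in general. Take the hammock potential and let $V_0$ be a single vertex. If $G$ is a tree, the gradients are independent and uniform on $[-1,1]$, so $\P(\Ext(F,\varepsilon))=\varepsilon^{r(F)}$. For the complete bipartite graph $K_{n,n}$ with $F=E$, it is observed in \cite{CP20} that the probability is at least $(\varepsilon/4)^{2n-1}$, while \eqref{eq:rank} bounds it above by $(8(n+1)\varepsilon)^{2n-1}$.

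\medskip
{\bf Fluctuations.} Magazinov and Peled \cite{MaP22} bound the variance of random surfaces on the torus for a class of convex potentials. They point out that periodic boundary conditions are essential only in their estimate on the joint distribution of gradients, which rests on the chessboard estimate. Theorem~\ref{thm:forest} gives an estimate of this kind on any graph of bounded degree, so it may be of use for other boundary conditions. We have not pursued this.

\medskip
{\bf Non-monotone potentials.} Our argument needs the sublevel sets of $U$ to be symmetric intervals, whereas the estimate of \cite{MP15} on the torus does not. Which non-monotone potentials admit a bound like \eqref{eq:tails}, uniformly over graphs of bounded degree?

\end{document}
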